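# Exact and optimal tolerance to synaptic noise in dense associative memories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The couplings of a dense associative memory can be spoiled by noise in the data, in learning or in storage. Signal-to-noise estimates predict the power of the network size $N$ up to which each kind of noise is tolerated. We determine these tolerances rigorously, including the logarithmic factor and the constant, for every interaction order $p$ and every load $K\asymp N^a$ with $a<p-1$. Below the tolerance, the zero-temperature dynamics corrects a fixed fraction of arbitrarily placed errors in $O(\log\log N)$ steps. Above it, no algorithm that reads the couplings and a noisy cue can recover the pattern exactly. We also find the retrieval probability in the critical window and the residual error beyond it. For noisy learning the couplings derive from a noncentral Wishart matrix, and optimality at $a>1$ holds because the local field turns out to be asymptotically proportional to the log-likelihood ratio of a stored bit.

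## I. Introduction

An associative memory reconstructs a stored pattern from a damaged copy. The Hopfield network [1] does this with $N$ binary neurons and pairwise couplings, and it holds order $N$ patterns. When neurons interact in groups of $p$, the number of patterns can reach order $N^{p-1}$ [2,3]. This limit is set by the interference among patterns, or *slow noise*.

A network that stores fewer patterns can use its spare couplings against *synaptic noise*, that is, against errors in the couplings themselves. Building on earlier work for $p=2$ [5] and $p=4$ [6], Agliari and De Marzo [4] distinguished noisy patterns, noisy learning and noisy storing. For $K=N^a$ patterns and noise amplitude $\omega=N^b$, their signal-to-noise analysis gives the respective critical exponents

$$
b_c=0,\qquad b_c=\min\Big\{\frac{p-2}{4},\frac{p-1-a}{4}\Big\},\qquad b_c=\frac{p-1-a}{2}. \tag{1}
$$

Additive noise was later studied at the replica-symmetric level [7]. Bhattacharjee and Martin [8] estimated the accuracy of one update under additive and multiplicative noise, assuming Gaussian local fields. These analyses do not prove that the dynamics converges. They also leave open whether a better way of reading the couplings would tolerate more noise.

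Rigorous results are available without synaptic noise. For $p=2$, McEliece et al. [9] found the load for exact stability by a Poisson approximation, and Komlós and Paturi [10] proved that arbitrary errors are corrected in $O(\log\log N)$ steps. Higher orders are treated in [11–13]. For a single pattern in a Gaussian 4-tensor, the threshold for exact recovery is given in [14].

Here we find the tolerance up to a factor $1+o(1)$ and prove that no retrieval procedure exceeds it. Section II gives the definitions. In Sec. III we show that a given pattern is retrieved exactly up to the following noise levels, where $q=p/2$:

*i.* for noisy patterns, $\omega^2=1/(2\log N)$;

*ii.* for noisy learning, $\omega^2=N^{q-1}/[2(q-1)!\log N]$ if $a\le1$, and $\omega^4=N^{p-1}/[2\,q!(q-1)!\,K\log N]$ if $a>1$;

*iii.* for noisy storing, $\omega^2=N^{p-1}/[2(p-1)!\,K\log N]$.

We also prove that the exponents (1) govern approximate retrieval, for the network and for every other algorithm. Section IV contains concluding remarks, and the longer proofs are in the appendices.

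Our treatment of the dynamics follows the counting and contraction schemes of [9,10]. Bounding a decoder through single-bit tests is a standard device in exact recovery [15]. The main new ingredient is the likelihood estimate for noisy learning. It uses Schwinger–Dyson identities on the orthogonal group, a technique from the theory of matrix integrals [16].

## II. Noise tolerance

Fix $p\ge2$. The patterns $\xi^1,\dots,\xi^K$ are independent and uniform on $\{-1,1\}^N$. For a set $S$ of neurons we write $\sigma_S=\prod_{i\in S}\sigma_i$. Each $p$-set $S$ carries a coupling $J_S=\sum_\mu J_S^\mu$. The neurons are updated in parallel, with any rule for ties:

$$
\sigma_i(t+1)=\operatorname{sign}h_i(\sigma(t)),\qquad h_i(\sigma)=\frac1n\sum_{S\ni i}J_S\,\sigma_{S\setminus i},\qquad n=\binom{N-1}{p-1}. \tag{2}
$$

We consider the three kinds of noise of [4]. All variables $g$ are independent standard Gaussians. There is one for each pattern and set of indices, so the couplings are symmetric.

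(i) *Noisy patterns.* Here $J_S^\mu=\prod_{i\in S}\eta_i^\mu$, with $\eta_i^\mu=\xi_i^\mu+\omega g_i^\mu$.

(ii) *Noisy learning.* Here $p=2q\ge4$. The dual restricted Boltzmann machine has weights $\eta_A^\mu=\xi_A^\mu+\omega g_A^\mu$, indexed by $q$-sets, and

$$
J_S^\mu=\binom pq^{-1}\sum_{A\subset S,\ |A|=q}\eta_A^\mu\,\eta_{S\setminus A}^\mu .
$$

We put $d=\binom{N-1}{q-1}$, $D=\binom Nq=Nd/q$ and $\gamma=\binom{p-1}{q-1}$. The number of disjoint pairs $(A,B)$ with $i\in A$ is $\gamma n=dD(1-O(1/N))$.

(iii) *Noisy storing.* Here $J_S^\mu=\xi_S^\mu+\omega g_S^\mu$.

The stability of neuron $i$ in pattern $\mu$ is $T_{\mu i}=\xi_i^\mu h_i(\xi^\mu)$. Its mean is 1. Its fluctuations are measured by

$$
v=u+\frac{K\tau^2}{n}, \tag{3}
$$

where $\tau^2=\mathbb E(J_S^\mu)^2$ and $u$ comes from the retrieved pattern itself:

| noise | $u$ | $\tau^2$ |
|---|---|---|
| (i) | $\omega^2$ | $(1+\omega^2)^p$ |
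| (ii) | $\omega^2/d$ | $1+(2\omega^2+\omega^4)/\gamma$ |
| (iii) | $0$ | $1+\omega^2$ |

For $K\asymp N^a$ with $a<p-1$ and $\omega=N^b$, we have $v\to0$ if $b<b_c$ and $v\to\infty$ if $b>b_c$. We write

$$
\mathcal E(v)=\tfrac12\operatorname{erfc}\big(1/\sqrt{2v}\big)
$$

for the probability that an $\mathcal N(1,v)$ variable is negative.

The *ball* of a pattern consists of the states within Hamming distance $\rho N$ of it. The constant $\rho=\rho(p)>0$ is fixed in Appendix A. We say that $\xi^\mu$ is *retrieved exactly* if every initial state in its ball gives $\sigma(t)=\xi^\mu$ for all $t\ge t_N:=27\log\log N$. The initial errors may thus be chosen with knowledge of the couplings.

To compare the network with other procedures we introduce *cues* $\zeta_i^\mu=\chi_{\mu i}\xi_i^\mu$. The signs $\chi_{\mu i}$ are independent of each other and of everything else, and equal $-1$ with a fixed probability $\varepsilon\in(0,1/2)$. A *decoder* is any estimate of the patterns from $J$ and the cues, with no limit on computation. We set

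$$
\ell=\log\frac{1-\varepsilon}{\varepsilon},\qquad \varphi=\mathbb E\,e^{-\ell\chi/2}=2\sqrt{\varepsilon(1-\varepsilon)}.
$$

Let $1\le K_0\le K$ be the number of patterns to be recalled. We call $\beta_p$ the *exact tolerance* if, for every $\delta>0$, both of the following hold.

- For $\omega\le(1-\delta)\beta_p$, the patterns $\xi^1,\dots,\xi^{K_0}$ are all retrieved exactly with probability tending to 1.
- For $\omega\ge(1+\delta)\beta_p$ and every $\varepsilon$, any decoder recovers them all with probability tending to 0.

Throughout, $N\to\infty$. The letters $c,C$ denote positive constants independent of $N$, which may change from line to line. A quantity is *negligible* if it is smaller than every power of $1/N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability, uniformly in the indices involved.

## III. The $p$-neuron Hopfield model with synaptic noise

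We start from the local fields. Call a family indexed by $(\mu,i)$ *quasi-Gaussian with variance $v$* if, for each fixed $m$, any $m$ distinct members can be coupled with independent $\mathcal N(1,v)$ variables so that all differences are at most $N^{-c}$ w.o.p.

**Lemma 1.** *If $v$ is bounded, the stabilities $T_{\mu i}$ are quasi-Gaussian with variance $v$.*

This approximation is accurate enough to count rare unstable neurons.

**Lemma 2.** *Let $K\le N^C$, and let $(T_{\mu i})$ be any quasi-Gaussian family with variance $v\to0$, independent of $\chi$. Let $|\theta|=o(v+\log^{-2}N)$, and let $Z$ count the pairs with $\mu\le K_0$ and $T_{\mu i}\le\theta$. Put $M=NK_0\mathcal E(v)$. Then $\mathbb P(Z=0)=e^{-M}+o(1)$. If $M\to\infty$, then $Z/M\to1$ in $L^2$. The same holds for $T_{\mu i}+v\ell\chi_{\mu i}/2$, with $M$ replaced by $\varphi M$.*

*Proof.* We may argue along subsequences. If $v\le\log^{-2}N$, then $Z=0$ w.o.p. and $M\to0$. Otherwise $|\theta|+N^{-c}=o(v)$. The Gaussian tail asymptotics give

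$$
\mathbb P\big(\mathcal N(1,v)\le yv\big)=(1+o(1))\,e^y\,\mathcal E(v)
$$

uniformly for bounded $y$. Hence $m$ given pairs are all counted with probability $(1+o(1))\mathcal E(v)^m$, up to a negligible error. With the shifts, averaging over $\chi$ adds a factor $\varphi^m$. The $m$-th factorial moment of $Z$ is therefore $(1+o(1))M^m+o(1)$, with $\varphi M$ in place of $M$ in the shifted case. The method of moments gives the Poisson limit when $M$ converges, and the first two moments handle $M\to\infty$. ∎

In Appendix A we prove Lemma 1 and control the fields on the whole ball. This yields the behaviour of the dynamics.

**Theorem 1.** *Consider any of the three kinds of noise, and any $K,\omega$ such that $v\to0$.*

*(a) The probability that $\xi^1,\dots,\xi^{K_0}$ are all retrieved exactly is*

$$
\exp\big[-NK_0\,\mathcal E(v)\big]+o(1). \tag{4}
$$

*(b) If $N\mathcal E(v)\to\infty$, the fraction of wrong neurons is $(1+o(1))\mathcal E(v)$. This holds in probability and in mean, uniformly over $t\ge t_N$ and over initial states in the ball of $\xi^1$.*

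*(c) For every $\varepsilon<1/2$, one update maps the cue $\zeta^1$ into that ball with probability tending to 1.*

*If the external field $v\ell\zeta_i^\mu/2$ is added to $h_i$ while pattern $\mu$ is recalled, the same statements hold with $\mathcal E$ replaced by $\varphi\mathcal E$.*

The idea of keeping the cue as an external field goes back to [17]. The next theorem bounds what any other procedure can gain.

**Theorem 2.** *Let $K\asymp N^a$ with $0\le a<p-1$. Put $\varphi_*=\varphi\,e^{-qK/(2N)}$ for noisy learning with $a=1$, and $\varphi_*=\varphi$ in all other cases. Every decoder obeys the following bounds.*

*(a) If $v\to0$, it recovers $\xi^1,\dots,\xi^{K_0}$ with probability at most*

$$
\exp\big[-\varphi_*NK_0\,\mathcal E(v)\big]+o(1). \tag{5}
$$

*(b) If $v\to0$ and $N\mathcal E(v)\to\infty$, its mean fraction of errors on $\xi^1$ is at least $(1-o(1))\varphi_*\mathcal E(v)$.*

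*(c) If $v\to\infty$, this fraction is at least $\varepsilon-o(1)$.*

*The bounds remain valid if the decoder is told all the patterns that it is not asked to recover.*

Thus for $b<b_c$ the Mattis magnetization $N^{-1}\sum_i\xi_i^1\sigma_i(t)$ tends to 1, while for $b>b_c$ no algorithm improves on the cue. When $\varphi_*=\varphi$ and $\varepsilon<\rho$, the network with the external field attains the bounds (a) and (b).

To prove Theorem 2 we give the decoder data $\mathcal Y$ from which $J$ can be computed. Let $\Lambda_{\mu i}$ be the log-likelihood ratio, based on $\mathcal Y$, of the true patterns against the same patterns with bit $(\mu,i)$ flipped. In each subsection below we choose $\mathcal Y$, and a number $w\le v$ proportional to a power of $\omega$, with three properties.

- **(P1)** The data at a larger $\omega$ can be simulated from the data at a smaller $\omega$, without knowing the patterns.
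- **(P2)** If $c/\log N\le w\le C$, then $v$ is bounded and the family $w\Lambda_{\mu i}/2$ is quasi-Gaussian with variance $w$.
- **(P3)** If $c/\log N\le v\to0$, then $w/v\to1$ and $\varphi\mathcal E(w)=(1+o(1))\varphi_*\mathcal E(v)$.

*Proof of Theorem 2, given (P1)–(P3).* In (a) and (b) we may assume $v\ge1/(3p\log N)$, since otherwise $NK_0\mathcal E(v)\to0$. Flipping bit $(\mu,i)$ of the true configuration multiplies its posterior probability by $\exp(-\Lambda_{\mu i}-\ell\chi_{\mu i})$.

For (a), the best decoder maximizes the posterior. It fails if $\Lambda_{\mu i}+\ell\chi_{\mu i}<0$ for some $i$ and some $\mu\le K_0$. Apply Lemma 2 to $w\Lambda_{\mu i}/2$ with $\theta=-\log^{-3}N$, and use (P3).

For (b), reveal all bits except $(1,i)$. The best guess is wrong whenever $\Lambda_{1i}+\ell\chi_{1i}<0$. Sum over $i$ and apply Lemma 2 again.

For (c), fix $w_0>0$. By (P2), $v$ is bounded when $w=w_0$. By (P1) we may therefore lower $\omega$ until $w=w_0$. The single-bit error is then at least

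$$
\mathbb P\big(2/w_0+2g/\sqrt{w_0}+\ell\chi<0\big)-o(1),
$$

with $g$ standard Gaussian. This probability tends to $\varepsilon$ as $w_0\to\infty$. ∎

Since $\log\mathcal E(v)=-(1+o(1))/(2v)$, the expressions (4) and (5) pass from 1 to 0 at the same point,

$$
w=\frac{1+o(1)}{2\log(NK_0)}. \tag{6}
$$

By (P1), the impossibility persists at all larger $\omega$. Equation (6) therefore determines the exact tolerance.

Except for noisy learning at $a>1$, property (P2) follows from an elementary computation. Suppose that a flip changes the sign of $k$ observed means $\pm1$, each observed with independent Gaussian noise of variance $s^2$. Then

$$
\frac w2\,\Lambda_{\mu i}=1+\sqrt w\,g_{\mu i},\qquad w=\frac{s^2}{k}. \tag{7}
$$

Here $g_{\mu i}$ is the normalized sum of the $k$ noise variables, each multiplied by the corresponding mean.

### A. Noisy patterns

Take $\mathcal Y=(\eta_i^\mu)$. Equation (7) holds with $w=\omega^2$ and independent $g_{\mu i}$. For bounded $w$ we have $v=w+O(K/n)$, so (P2) and (P3) hold. Adding fresh noise gives (P1). Hence

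$$
\beta_p=\frac1{\sqrt{2\log(NK_0)}}. \tag{8}
$$

Neither the density nor the load enters the tolerance for a given pattern, even through the constant.

### B. Noisy learning

First let $a\le1$, and take $\mathcal Y=(\eta_A^\mu)$. Equation (7) holds with $w=\omega^2/d$, and the $g_{\mu i}$ are jointly Gaussian with correlations $O(1/N)$. Adding fresh noise gives (P1). For bounded $w$, Eq. (3) reads

$$
v=w+\frac{qK}{N}w^2+O(1/N).
$$

This gives (P2). In the range of (P3) it also gives $1/w-1/v=qK/N+o(1)$, which is (P3) with the stated $\varphi_*$. Therefore

$$
\beta_p=\left[\frac{N^{q-1}}{2(q-1)!\,\log(NK_0)}\right]^{1/2}\qquad\text{for } a\le1. \tag{9}
$$

Now let $1<a<p-1$. Revealing the weights $\eta_A^\mu$ would give away too much, because the dominant noise comes from their superposition in $J$. We reveal only their Gram matrix. Let $Y$ be the $K\times D$ matrix with entries $\eta_A^\mu/\omega$, and take

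$$
\mathcal Y=W=Y^{\mathsf T}Y,\qquad w=\frac{K\omega^4}{dD}.
$$

The couplings are linear functions of the noncentral Wishart matrix $W$.

Any $K\times D$ matrix with Gram matrix $W$ equals $OY$ for some orthogonal $O$. Add fresh Gaussian noise to it and form the new Gram matrix. By rotation invariance, the result has the same law as if the noise had been added to $Y$. After rescaling, this proves (P1).

If $w$ is bounded, then $\omega^2\le C\sqrt{dD/K}$. Thus $u\le C\sqrt{N/K}$ and $K\omega^2/n\le C\sqrt{K/n}$, so that $v=w+O(N^{-c})$. This proves (P3). Property (P2) follows from Lemma 1 and the next statement, which is proved in Appendix B.

**Proposition 1.** *Let $K\asymp N^a$ with $1<a<p-1$, and let $c/\log N\le w\le C$. Then, w.o.p.,*

$$
\Lambda_{\mu i}=\frac2w\,\xi_i^\mu h_i(\xi^\mu)+O(N^{-c}). \tag{10}
$$

A neuron therefore computes, asymptotically, the optimal test for its own bit. This is so even though the test may use all of $W$ and all the other patterns. We conclude that

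$$
\beta_p=\left[\frac{N^{p-1}}{2\,q!\,(q-1)!\,K\log(NK_0)}\right]^{1/4}\qquad\text{for } 1<a<p-1. \tag{11}
$$

For example, take $p=4$ and $K_0=1$. The tolerance is $[N/(2\log N)]^{1/2}$ at $K=N$ and $[N/(4\log N)]^{1/4}$ at $K=N^2$.

### C. Noisy storing

Take $\mathcal Y=J$. This is the Hebbian tensor plus independent Gaussian entries of variance $K\omega^2$, so (P1) is immediate. Equation (7) holds with $w=K\omega^2/n=v-K/n$. Given the patterns, the $g_{\mu i}$ are jointly Gaussian, and by (A1) below their correlations are $O(N^{-1/3})$ w.o.p. This gives (P2) and (P3), and

$$
\beta_p=\left[\frac{N^{p-1}}{2(p-1)!\,K\log(NK_0)}\right]^{1/2}. \tag{12}
$$

For this kind of noise, the one-step estimate of [8] corresponds to an error fraction $\mathcal E\big(v/(1-2\varepsilon)^{2(p-1)}\big)$. Theorem 1 shows that iteration removes the factor that depends on the cue. The analogous gain in the noiseless network was found in [12].

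## IV. Conclusions

For all three kinds of synaptic noise, retrieval is governed by the single variance $v$. A pattern is recalled exactly below $v=1/(2\log N)$. Above this point, as long as $v\to0$, it is recalled with an error fraction $\mathcal E(v)$. At loads $K\asymp N^a$ with $a<p-1$, no algorithm moves the threshold, and none improves on the cue when $v\to\infty$. The exponents of [4] are therefore limits on the information in the couplings. A larger tolerance requires a different way of forming them.

Some questions remain open. We have not located the loss of partial retrieval inside the window where $v$ is of order one, and we have not optimized $\rho$. For noisy learning at $K\asymp N$, our upper and lower bounds on the optimal error fraction differ by the constant $e^{qK/(2N)}$. This constant does not affect the tolerance (9).

## Appendix A: Local fields and dynamics

We use three standard results. Here $\|\cdot\|_r$ denotes the $L^r$ norm.

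- **Hypercontractivity** [18]. A polynomial $F$ of degree $j$ in independent uniform signs and standard Gaussians satisfies $\|F\|_r\le(r-1)^{j/2}\|F\|_2$ for $r\ge2$. Hence $|F|\le N^\delta\|F\|_2$ w.o.p., for fixed $j$ and $\delta>0$.
- **Gaussian coupling** ([19], combined with the Strassen–Dudley theorem). Consider a sum of independent centred vectors in $\mathbb R^m$, each of norm at most $s$. For each $y>0$, it can be coupled with a centred Gaussian vector of the same covariance so that their distance exceeds $y$ with probability at most $C_me^{-y/(C_ms)}$.
- **Bernstein's inequality** [20, Theorem 2.10]. Suppose that independent centred variables satisfy $\sum_\lambda\mathbb E|X^\lambda|^r\le r!\,Vs^{r-2}/2$ for all integers $r\ge2$. Then $|\sum_\lambda X^\lambda|\le\sqrt{2Vy}+sy$ with probability at least $1-2e^{-y}$.

In case (iii) we split $J$ into the noiseless tensor, which is case (i) with $\omega=0$, and an independent Gaussian tensor. Only cases (i) and (ii) then need to be treated pattern by pattern. In both, bounded $v$ implies $\tau^2/n=O(1/N)$ and $K\le Cn$.

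The law of $(J_S^\lambda)_S$ is invariant under $J_S^\lambda\mapsto\sigma_SJ_S^\lambda$ for every state $\sigma$. Therefore $\mathbb EJ_S^\lambda=0$ and $\mathbb EJ_S^\lambda J_{S'}^\lambda=\tau^2\delta_{SS'}$.

### 1. Proof of Lemma 1

Fix $m$ distinct pairs $(\mu,i)$, and call the patterns occurring in them *selected*. W.o.p. two different selected patterns satisfy $|\xi^\mu\cdot\xi^\nu|\le N^{2/3}$. Then

$$
R_{\mu i,\nu j}:=\frac1n\sum_{S\supseteq\{i,j\}}\xi_S^\mu\xi_S^\nu=\delta_{\mu\nu}\delta_{ij}+O(N^{-1/3}). \tag{A1}
$$

Indeed, for $i\ne j$ the sum has $O(n/N)$ terms. For $i=j$ and $\mu\ne\nu$, we have $R_{\mu i,\nu i}=\pm(\xi^\mu\cdot\xi^\nu/N)^{p-1}+O(1/N)$.

Write $T_{\mu i}=\sum_\lambda T_{\mu i}^\lambda$, where $T_{\mu i}^\lambda$ is the contribution of $J^\lambda$.

*The term $\lambda=\mu$.* The variables $\hat g=\xi^\mu g^\mu$, with the product taken entrywise, are again standard Gaussians.

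In case (i), $T_{\mu i}^\mu$ is $1+\omega\hat g_i$ times the average of $\prod_{k\in B}(1+\omega\hat g_k)$ over the $(p-1)$-sets $B\not\ni i$. This average has mean 1. Its variance is $O(1/N)$, because only a fraction $O(1/N)$ of the pairs of sets intersect.

In case (ii),

$$
T_{\mu i}^\mu=1+\frac\omega d\sum_{A\ni i}\hat g_A+\frac\omega{D-d}\sum_{B\not\ni i}\hat g_B+\frac{\omega^2}{\gamma n}\sum_{A\ni i,\ B\cap A=\emptyset}\hat g_A\hat g_B .
$$

The last two terms have variance $O(1/N)$, since $\omega^2\le Cd$.

In both cases hypercontractivity lets us drop the small terms, at a cost $N^{-1/4}$ w.o.p. What remains is jointly Gaussian, with means 1, variances $u$ and covariances $O(1/N)$.

*The other selected patterns.* There are at most $m$ such terms, each of $L^2$ norm $\tau/\sqrt n=O(N^{-1/2})$. We drop them in the same way.

*The remaining patterns.* Condition on the selected ones. Each remaining $\lambda$ contributes an independent centred vector in $\mathbb R^m$ with covariance $\tau^2R/n$. Its norm is at most $N^{-1/4}$ w.o.p. Truncate it at this level and recentre it. This changes the covariance negligibly, and w.o.p. it changes the sum negligibly. The Gaussian coupling with $y=N^{-1/5}$ now applies.

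In case (iii), the Gaussian tensor adds an independent Gaussian vector with covariance $K\omega^2R/n$.

Altogether, the stabilities are w.o.p. within $O(N^{-1/5})$ of a conditionally Gaussian vector with means 1 and covariance $vI+O(N^{-1/3})$. The inequality $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}$ lets us replace this covariance by $vI$, at a cost $N^{-1/7}$ w.o.p. ∎

### 2. A uniform bound on the fields

**Lemma 3.** *Let $v\le1$. There is $C_0=C_0(p)\ge1$ such that, with probability $1-O(1/N)$,*

$$
\sum_{i\in I}|h_i(\sigma)-h_i(\xi^\mu)|\le C_0\,k\,(k/N)^{1/3} \tag{A2}
$$

*for all $\mu$, all $1\le k\le N$, all sets $I$ with $|I|\le k$, and all $\sigma$ within distance $k$ of $\xi^\mu$.*

*Proof.* Fix $\mu$ and $k$. By a change of signs, assume $\xi^\mu=(1,\dots,1)$. Put $x=k/N$, $L=\log(e/x)$ and $y=(p+4)kL$.

It suffices to bound $\sum_iz_i[h_i(\sigma)-h_i(\xi^\mu)]$ for $z\in\{0,\pm1\}^N$ with at most $k$ nonzero entries. There are at most $e^{3kL}$ pairs $(\sigma,z)$. Since $kL\ge\log N$ and $K\le N^{p-1}$, a failure probability $Ce^{-y}$ for each pair sums to $O(1/N)$ over all $\sigma,z,k,\mu$.

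Let $U$ consist of the support of $z$ and the sites where $\sigma_i=-1$, so that $|U|\le2k$. The quantity to bound is $\sum_\lambda X^\lambda$, where

$$
X^\lambda=\frac1n\sum_S\alpha_SJ_S^\lambda,\qquad \alpha_S=\sum_{i\in S}z_i(\sigma_{S\setminus i}-1).
$$

We have $|\alpha_S|\le2p$, and $\alpha_S=0$ unless $|S\cap U|\ge2$. So at most $Ck^2N^{p-2}$ coefficients are nonzero. We claim that

$$
\sum_{\lambda\ne\mu}\mathbb E(X^\lambda)^2\le\frac{C(kL)^2}N,\qquad \|X^\lambda\|_r\le\frac{CrkL}N\quad(\lambda\ne\mu,\ r\ge2). \tag{A3}
$$

In case (i) these bounds are conditional on the moduli $|\eta_i^\lambda|$.

*Case (i).* The chi-square tail bound and the same union bound show that, with probability $1-O(1/N)$, $\sum_{i\in U}(\eta_i^\lambda)^2\le CkL$ for all $\lambda$, $k$ and $|U|\le2k$. Taking $k=N$ gives $\sum_i(\eta_i^\lambda)^2\le CN$. Condition on moduli with these properties. For $\lambda\ne\mu$ the signs remain independent and uniform. By orthogonality, $\mathbb E(X^\lambda)^2\le C(kL)^2N^{p-2}/n^2$, which gives the first bound.

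For the second, remove from each $S$ two elements of $U$, and group the terms by the remaining $(p-2)$-set $B$. Then $X^\lambda=n^{-1}\sum_B\eta_B^\lambda F_B$, where $F_B$ is quadratic in the signs and $\|F_B\|_2\le CkL$. The moduli $|\eta_B^\lambda|$ are fixed, and their sum is at most $CN^{p-2}$. The triangle inequality and hypercontractivity give the second bound.

The term $\lambda=\mu$ satisfies

$$
|X^\mu|\le\frac CN\Big(\sum_{i\in U}|\eta_i^\mu|\Big)^2\le CkxL .
$$

*Case (ii).* The first bound follows from $\mathbb E(X^\lambda)^2=\tau^2n^{-2}\sum_S\alpha_S^2$ and $K\tau^2\le n$. For the second, split $X^\lambda$ by its degree in $g$, and recall that $\omega^2\le d$.

The part of degree zero is case (i) with $\omega=0$. The part of degree two has $L^2$ norm at most $C\omega^2kN^{-q}\le Ck/N$, so its $L^r$ norm is at most $Crk/N$.

The part of degree one is $\frac{\omega}{\gamma n}\sum_{A\cap B=\emptyset}\alpha_{A\cup B}\,g_A^\lambda\xi_B^\lambda$. Write $B=B'\cup\{j\}$, choosing $j\in U$ whenever $B$ meets $U$, and group the terms by $B'$. Each group is $\xi_{B'}^\lambda$ times a combination of the orthonormal quadratic monomials $g_A^\lambda\xi_j^\lambda$.

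- There are at most $N^{q-1}$ sets $B'$ disjoint from $U$. Each has at most $Ck^2N^{q-1}$ nonzero terms.
- There are at most $CkN^{q-2}$ sets $B'$ meeting $U$. Each has at most $CkN^q$ nonzero terms.

The $L^r$ norm of this part is therefore at most

$$
\frac{Cr\omega}{n}\Big(kN^{3(q-1)/2}+k^{3/2}N^{3q/2-2}\Big)\le\frac{Crk}N .
$$

This proves (A3).

For $\lambda=\mu$, the part of degree zero is at most $Ckx$ in modulus. The part of degree one is Gaussian. By Cauchy–Schwarz its variance is at most $C\omega^2Dn^{-2}\sum_S\alpha_S^2\le Ck^2/N$. The part of degree two has $L^y$ norm at most $Cyk/N$, as above. Thus $|X^\mu|\le Ck(\sqrt{xL}+xL)$ with probability $1-Ce^{-y}$.

*Case (iii).* The Gaussian tensor contributes a centred Gaussian variable of variance at most $Ck^2/N$. It obeys the same bound as $X^\mu$ in case (ii).

*Summation over $\lambda\ne\mu$.* For $r\ge3$, Cauchy–Schwarz, hypercontractivity and (A3) give

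$$
\mathbb E|X^\lambda|^r\le\|X^\lambda\|_4^2\,\|X^\lambda\|_{2r-4}^{r-2}\le C\,\mathbb E(X^\lambda)^2\,(CrkL/N)^{r-2}.
$$

Bernstein's inequality therefore applies with $V=C(kL)^2/N$ and $s=CkL/N$. With probability $1-Ce^{-y}$, the whole sum is at most $Ck(x^{1/2}L^{3/2}+xL^2)\le C_0kx^{1/3}$. ∎

### 3. Proof of Theorem 1

Set $\rho=(2C_0)^{-12}$ and assume (A2). Let $f_\mu(\theta)$ be the fraction of neurons with $T_{\mu i}\le\theta$. Suppose that a state differs from $\xi^\mu$ on a fraction $x\le\rho$ of the neurons, and let $x'$ be the fraction after one update.

If $x>0$, fewer than $xN$ neurons have $|h_i(\sigma)-h_i(\xi^\mu)|\ge x^{1/6}$. Otherwise (A2) would give $1\le C_0x^{1/6}$, which is false. Applying (A2) to the set of these neurons then bounds their fraction by $C_0x^{7/6}$. Consequently, for $\theta>0$ and $0\le x\le\min(\rho,\theta^6)$,

$$
f_\mu(-\theta)-C_0x^{7/6}\le x'\le f_\mu(\theta)+C_0x^{7/6}\le\max\{2f_\mu(\theta),\,x^{13/12}\}. \tag{A4}
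$$

From now on let $\theta=v^2+\log^{-3}N$, and consider the event

$$
2f_\mu(1/2)\le\theta^6. \tag{A5}
$$

On this event, iterate (A4) with $1/2$ in place of $\theta$. After $t=\lceil13\log\log N\rceil$ steps we have $\rho^{(13/12)^t}<1/N$, and hence $x\le2f_\mu(1/2)\le\theta^6$. After as many further steps, now using $\theta$, we have $x\le2f_\mu(\theta)$, and this bound persists. One more application of (A4) gives

$$
f_\mu(-\theta)-2C_0\theta f_\mu(\theta)\le x(t)\le(1+2C_0\theta)f_\mu(\theta) \tag{A6}
$$

for all $t\ge t_N$ and all initial states in the ball.

By Lemma 1 and Markov's inequality for the $m$-th factorial moment of $Nf_\mu(1/2)$, the event (A5) fails with probability at most

$$
C_m\big(\theta^{-6}e^{-1/(9v)}\big)^m \tag{A7}
$$

plus a negligible term, for every fixed $m$.

*(a)* Exact retrieval requires $f_\mu(-\theta)=0$ for all $\mu\le K_0$. Lemma 2 then gives the upper bound in (4). For the lower bound we may assume that $NK_0\mathcal E(v)$ is bounded. Then $e^{-1/(9v)}\le N^{-1/5}$ for large $N$, so by (A7) the event (A5) holds for all $\mu$ w.o.p. By (A6), it now suffices that $f_\mu(\theta)=0$ for all $\mu\le K_0$. Lemma 2 gives the same limiting probability for this event.

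*(b)* Take $m=6$ in (A7). Since $N\mathcal E(v)\to\infty$, both (A2) and (A5) fail with probability $o(\mathcal E(v))$. By Lemma 2, $f_1(\pm\theta)/\mathcal E(v)\to1$ in $L^2$. Now apply (A6).

*(c)* We have $\xi_i^1h_i(\zeta^1)=n^{-1}\sum_{S\ni i}\xi_S^1J_S\prod_{j\in S\setminus i}\chi_{1j}$. The variables $\xi_S^1J_S$ have mean 1. Their covariances are nonnegative, because $\xi_S^1J_S^1$ is multilinear in $\hat g$ with nonnegative coefficients and the other patterns contribute only to the variances. Given $\chi$, the variance of $\xi_i^1h_i(\zeta^1)$ is therefore at most $\operatorname{Var}T_{1i}=o(1)$. Its conditional mean tends in probability to $(1-2\varepsilon)^{p-1}>0$. By Chebyshev's inequality, the expected fraction of errors after one step tends to 0.

The external field leaves (A2) unchanged and replaces $T_{\mu i}$ by $T_{\mu i}+v\ell\chi_{\mu i}/2$. The same proof then applies, using the last statement of Lemma 2. ∎

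## Appendix B: The likelihood under noisy learning

For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\langle X,Y\rangle=\operatorname{tr}(YX^{\mathsf T})$.

### 1. The score of a noncentral Wishart matrix

**Lemma 4.** *Let $K\ge2$, and let $X$ and $\Delta$ be fixed $K\times D$ matrices. Assume $\|X\|^2\le\kappa K$ with $1/K\le\kappa\le1$. Let $Y=X+G$, where $G$ has independent standard Gaussian entries, and let $W=Y^{\mathsf T}Y$. Then, for $r\ge2$ and an absolute constant $C$,*

$$
\Big\|\,\mathbb E[\langle\Delta,G\rangle\mid W]-\frac{\operatorname{tr}(\Delta WX^{\mathsf T})-\mathbb E\operatorname{tr}(\Delta WX^{\mathsf T})}K\Big\|_r\le Cr^{3/2}\kappa\,\|\Delta\|_F .
$$

*Proof.* Put $P=Y\Delta^{\mathsf T}$ and $Q=YX^{\mathsf T}$. Write $\equiv$ for equality of conditional expectations given $W$. For an antisymmetric $K\times K$ matrix $E$, let $\partial_E$ be the derivative along the flow $Y\mapsto e^{tE}Y$. This flow preserves $W$ and Lebesgue measure. The density of $Y$ is proportional to $\exp(\operatorname{tr}Q-\operatorname{tr}W/2)$, so integration by parts gives

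$$
\partial_EF+F\,\partial_E\operatorname{tr}Q\equiv0 \tag{B1}
$$

for every polynomial $F$.

Let $E$ run over the matrices $e_je_k^{\mathsf T}-e_ke_j^{\mathsf T}$ with $j<k$. For any $K\times K$ matrices $M,M'$,

$$
\sum_EEME=M^{\mathsf T}-(\operatorname{tr}M)I,\qquad \sum_E\operatorname{tr}(EM)\operatorname{tr}(EM')=\operatorname{tr}(MM'^{\mathsf T})-\operatorname{tr}(MM').
$$

Apply (B1) to $F=\partial_E\operatorname{tr}P$ and to $F=\partial_E\operatorname{tr}(PQ)$, and sum over $E$. Since $\partial_EP=EP$ and $\partial_EQ=EQ$, we obtain

$$
(K-1)\operatorname{tr}P\equiv\operatorname{tr}(PQ^{\mathsf T})-\operatorname{tr}(PQ),
$$

$$
(K-1)\operatorname{tr}(PQ)\equiv\operatorname{tr}(PQ^{\mathsf T})-\operatorname{tr}P\operatorname{tr}Q+\tfrac12\operatorname{tr}\big[(PQ+QP)(Q^{\mathsf T}-Q)\big].
$$

Eliminating $\operatorname{tr}(PQ)$ gives

$$
\operatorname{tr}P\equiv\frac{\operatorname{tr}(PQ^{\mathsf T})}K+\frac{\mathcal R}{(K-1)^2}, \tag{B2}
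$$

where

$$
\mathcal R=\operatorname{tr}P\operatorname{tr}Q-\frac{\operatorname{tr}(PQ^{\mathsf T})}K+\tfrac12\operatorname{tr}\big[(PQ+QP)(Q-Q^{\mathsf T})\big].
$$

We have $\operatorname{tr}(PQ^{\mathsf T})=\operatorname{tr}(\Delta WX^{\mathsf T})$ and $\langle\Delta,G\rangle=\operatorname{tr}P-\mathbb E\operatorname{tr}P$. It remains to bound the fluctuations of $\mathcal R$.

Only the restriction of $G$ to the row space of $X$ enters $Q$. This is a Gaussian matrix of size at most $K\times K$, whose operator norm is $O(\sqrt K)$ in $L^4$. Also, $\|X\|_F\le\sqrt\kappa K$. Hence the following bounds hold in $L^4$:

$$
\|Q\|\le C\sqrt\kappa K,\quad \|P\|_F\le C\sqrt K\|\Delta\|_F,\quad |\operatorname{tr}Q|\le C\kappa K^2,\quad |\operatorname{tr}P|\le C\sqrt\kappa K\|\Delta\|_F .
$$

Differentiating $\mathcal R$ with respect to $Y$ gives

$$
\|\nabla\mathcal R\|_F\le\|\Delta\|_F|\operatorname{tr}Q|+\|X\|_F|\operatorname{tr}P|+C\big(\|\Delta\|_F\|Q\|+\|P\|_F\|X\|\big)\big(K^{-1}+\|Q\|\big).
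$$

The right side has $L^2$ norm at most $C\kappa K^2\|\Delta\|_F$. Since $\mathcal R$ is cubic, the Gaussian Poincaré inequality and hypercontractivity give

$$
\|\mathcal R-\mathbb E\mathcal R\|_r\le Cr^{3/2}\kappa K^2\|\Delta\|_F .
$$

Subtract the means in (B2). Conditional expectation is a contraction in $L^r$, so the lemma follows. ∎

### 2. Proof of Proposition 1

Take $\mu=1$. Write the vector $(\xi_A^1/\omega)_A$ as $x+y$, where $y$ is supported on the sets containing $i$ and $x$ on the others. Then $|y|^2=d/\omega^2$.

For $t\in[-1,1]$, let $X_t$ be the matrix with first row $x_t=x+ty$ and other rows $(\xi_A^\lambda/\omega)_A$. The value $t=1$ corresponds to the true patterns, and $t=-1$ to the flipped bit. We have $|x_t|^2\le D/\omega^2$ and $X_t^{\mathsf T}X_t=\Omega+x_tx_t^{\mathsf T}$, where $\Omega$ is the contribution of the rows $\lambda\ge2$.

*Step 1: the spectrum of $\Omega$.* We use the matrix Chernoff bounds [21]. For a sum of independent positive semidefinite $D\times D$ matrices, each of norm at most $s$, with total mean $mI$, they state

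$$
\mathbb P(\lambda_{\min}\le m/2)\le De^{-m/(8s)},\qquad \mathbb P(\lambda_{\max}\ge z)\le D\,2^{-z/s}\quad(z\ge2em).
$$

For $\Omega$ we have $s=D/\omega^2$ and $m=(K-1)/\omega^2$. Thus, w.o.p., for all $t$,

$$
\|X_t\|^2\le\kappa K,\qquad \kappa:=\frac{7(K+D\log^2N)}{K\omega^2}.
$$

If $K\ge D\log^2N$, then also $\lambda_{\min}(\Omega)\ge(K-1)/(2\omega^2)$ w.o.p.

Because $1<a<p-1$, both $\omega^{-2}=\sqrt{K/(wdD)}$ and $D/(K\omega^2)=\sqrt{N/(qKw)}$ are $O(N^{-c})$. Moreover, $\kappa K\ge D/\omega^2=N/(qu)\ge1$. Hence $1/K\le\kappa\le N^{-c}$. In Steps 2 and 3 we fix patterns with these spectral properties.

*Step 2: the score.* Let $\mathbb P_t$ be the law under which $Y=X_t+G$. Relative to the law of $G^{\mathsf T}G$, the density of $W$ is the average of $\exp(\langle X_t,OY\rangle-\|X_t\|_F^2/2)$ over Haar-distributed orthogonal $O$. It is positive and smooth in $t$. Its logarithmic derivative is

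$$
s_t(W)=\mathbb E_t[\langle\Delta,Y-X_t\rangle\mid W],\qquad \Delta=e_1y^{\mathsf T},
$$

and $\Lambda_{1i}=\int_{-1}^1s_t\,dt$. Define

$$
m_t=\frac{x_t^{\mathsf T}Wy-\mathbb E_t\,x_t^{\mathsf T}Wy}K,\qquad r=\log^2N .
$$

We claim that, uniformly in $t$,

$$
\|s_t-m_t\|_{L^r(\mathbb P_t)}\le Cr^{3/2}\sqrt{\kappa/w}\,\log N\le N^{-c}. \tag{B3}
$$

If $K<D\log^2N$, then $\kappa\|\Delta\|_F^2\le14\log^2N/w$, and Lemma 4 gives (B3) directly.

If $K\ge D\log^2N$, we first replace $\Delta$ by a shorter direction with the same score. Put

$$
z=X_t(X_t^{\mathsf T}X_t)^{-1}y,\qquad \Delta'=zx_t^{\mathsf T}.
$$

Since $X_t^{\mathsf T}z=y$, we have $\Delta-\Delta'=EX_t$, where $E=e_1z^{\mathsf T}-ze_1^{\mathsf T}$ is antisymmetric. Equation (B1) with $F=1$ shows that $\langle EX_t,G\rangle\equiv0$. So $\Delta'$ gives the same $s_t$. It also gives the same $m_t$, because $\operatorname{tr}(\Delta'WX_t^{\mathsf T})=x_t^{\mathsf T}Wy$. Finally,

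$$
\kappa\|\Delta'\|_F^2\le\frac{14}{\omega^2}\cdot\frac{|x_t|^2|y|^2}{\lambda_{\min}(\Omega)}\le\frac Cw .
$$

Lemma 4, applied to $\Delta'$, gives (B3).

*Step 3: integration along the path.* The bound (B3) holds under $\mathbb P_t$, and we need it under $\mathbb P_1$. Under $\mathbb P_t$,

$$
Km_t=(X_tx_t)\cdot(Gy)+(Gx_t)\cdot(X_ty)+\big[(Gx_t)\cdot(Gy)-K\,x_t\cdot y\big].
$$

The first two terms are centred Gaussians with variance at most $K|x_t|^2|y|^2$. The last is a sum of $K$ independent centred products of two Gaussians. By Bernstein's inequality its $L^r$ norm is at most $C(\sqrt{rK}+r)|x_t||y|$. Since $|x_t|^2|y|^2\le K/w$ and $r\le K$, these bounds and (B3) give $\|s_t\|_{L^r(\mathbb P_t)}\le C\sqrt{r/w}$.

Let $\mathcal A$ be an event determined by $W$. The laws $\mathbb P_t$ have the same null sets, so we may assume that $\mathcal A$ has positive probability. We have $\frac d{dt}\mathbb P_t(\mathcal A)=\mathbb E_t[s_t1_{\mathcal A}]$, and Hölder's inequality gives

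$$
\Big|\frac d{dt}\mathbb P_t(\mathcal A)^{1/r}\Big|\le\frac{\|s_t\|_{L^r(\mathbb P_t)}}r\le\frac C{\sqrt{rw}}=o(1). \tag{B4}
$$

Let $\mathcal A_t=\{|s_t-m_t|>e^2N^{-c}\}$, with $c$ as in (B3). Markov's inequality gives $\mathbb P_t(\mathcal A_t)^{1/r}\le e^{-2}$. Applying (B4) to this fixed event gives $\mathbb P_1(\mathcal A_t)\le e^{-r}$ for large $N$, which is negligible.

We also have the deterministic bound $|s_t|\le|y|(\sqrt{\operatorname{tr}W}+\|X_t\|_F)$. Hence $\|s_t-m_t\|_{L^2(\mathbb P_1)}\le N^C$. By Cauchy–Schwarz, $\mathbb E_1\int_{-1}^1|s_t-m_t|1_{\mathcal A_t}\,dt$ is negligible. It follows that, w.o.p. under $\mathbb P_1$,

$$
\Lambda_{1i}=\int_{-1}^1m_t\,dt+O(N^{-c})=\frac2K\,x^{\mathsf T}(W-\Omega)\,y+O(N^{-c}). \tag{B5}
$$

For the last equality, use $\mathbb E_tW=KI+\Omega+x_tx_t^{\mathsf T}$. The contributions of $KI$ and $x_tx_t^{\mathsf T}$ are odd in $t$ and integrate to zero.

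*Step 4: comparison with the local field.* We now let the patterns be random again. The main term of (B5) equals $2\Xi/w$, where

$$
\Xi=\frac1{dD}\sum_\lambda\ \sum_{A\ni i,\ B\not\ni i}\xi_A^1\xi_B^1\Big(\eta_A^\lambda\eta_B^\lambda-1_{\lambda\ge2}\,\xi_A^\lambda\xi_B^\lambda\Big).
$$

The disjoint pairs $(A,B)$ contribute

$$
\frac{\gamma n}{dD}\Big(T_{1i}-\frac1n\sum_{\lambda\ge2}\sum_{S\ni i}\xi_S^1\xi_S^\lambda\Big).
$$

This differs from $T_{1i}$ by $O(1/N+\sqrt{K/n})$ in $L^2$.

There are $O(dD/N)$ intersecting pairs. For $\lambda\ge2$ their summands are centred and mutually orthogonal, each with variance $2\omega^2+\omega^4\le3\omega^4$. Their contribution to $\Xi$ therefore has variance $O(w/N)$.

For $\lambda=1$ the summands are $(1+\omega\hat g_A)(1+\omega\hat g_B)$, and the intersecting pairs contribute a mean $O(1/N)$. All coefficients are nonnegative. The variance of this contribution is thus at most that of the normalized sum over all $A\ni i$ and $B\not\ni i$, which is $O(u)=O(N^{-c})$.

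Hence $\|\Xi-T_{1i}\|_2=O(N^{-c})$. This difference is a polynomial of bounded degree in the pattern entries and the noise, so it is $O(N^{-c/2})$ w.o.p. Together with (B5) and $1/w\le C\log N$, this proves (10). ∎

## References

[1] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[2] P. Baldi and S. S. Venkatesh, Phys. Rev. Lett. **58**, 913 (1987).

[3] D. Krotov and J. J. Hopfield, Adv. Neural Inf. Process. Syst. **29**, 1172 (2016).

[4] E. Agliari and G. De Marzo, *Tolerance versus synaptic noise in dense associative memories*, arXiv:2007.02849.

[5] H. Sompolinsky, Phys. Rev. A **34**, 2571 (1986).

[6] E. Agliari, F. Alemanno, A. Barra, M. Centonze and A. Fachechi, Phys. Rev. Lett. **124**, 028301 (2020).

[7] E. Agliari et al., *Dense Hebbian neural networks*, arXiv:2211.14067 and arXiv:2212.00606.

[8] S. Bhattacharjee and I. Martin, *Accuracy and capacity of Modern Hopfield networks with synaptic noise*, arXiv:2503.00241.

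[9] R. J. McEliece, E. C. Posner, E. R. Rodemich and S. S. Venkatesh, IEEE Trans. Inf. Theory **33**, 461 (1987).

[10] J. Komlós and R. Paturi, Neural Networks **1**, 239 (1988).

[11] C. M. Newman, Neural Networks **1**, 223 (1988).

[12] D. Burshtein, *Long-term attraction in higher order neural networks*, IEEE Trans. Neural Netw. **9**, 42 (1998).

[13] M. Gaikwad, *Algorithmic analysis of dense associative memory*, arXiv:2604.12811.

[14] C. Kim, A. S. Bandeira and M. X. Goemans, *Community detection in hypergraphs, spiked tensor models, and sum-of-squares*, arXiv:1705.02973.

[15] E. Abbe, A. S. Bandeira and G. Hall, IEEE Trans. Inf. Theory **62**, 471 (2016).

[16] E. Brézin and D. J. Gross, Phys. Lett. B **97**, 120 (1980); B. Collins, A. Guionnet and É. Maurel-Segala, Adv. Math. **222**, 172 (2009).

[17] A. Engel, H. Englisch and A. Schütte, Europhys. Lett. **8**, 393 (1989).

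[18] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chapters 9 and 11.

[19] A. Yu. Zaitsev, Probab. Theory Relat. Fields **74**, 535 (1987).

[20] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[21] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
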